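\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
{\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hbb}{\mathbb H}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Edd}{EDdeg}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\im}{Im}

\title{Real projective varieties of minimal Euclidean distance degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Euclidean distance degree (ED degree) of a projective variety with
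nonempty, nonsingular real locus is at least its maximal real rank. If it equals the
generic rank, then all critical points are real and their sum is linear in the data.
We refine the bound by means of the dual variety and classify the extremal cases. In
particular, the varieties of ED degree two are certain quadrics and the focal varieties
of isoparametric hypersurfaces with four principal curvatures.
\end{abstract}

\maketitle

\section{Introduction}

The {\em Euclidean distance degree\/} of a cone $X$ counts the complex critical points of
the problem of finding the point of $X$ nearest to a general data point \cite{DHOST}. The
model case is the cone of $e\times e$ matrices of rank one. By the Eckart--Young theorem
there are $e$ critical points, they are real, and they add up to the data matrix. So in
this case the ED degree is also the number of points of $X$ needed to write a general
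vector as a sum.

Aluffi and Harris \cite{AH} expressed the ED degree of a smooth projective variety as a
signed Euler characteristic, and Maxim, Rodriguez and Wang \cite{MRW} extended the formula
to singular varieties. These results show that tangency to the isotropic quadric can push
the ED degree far below its generic value. They do not say how far. Over $\C$ the ED degree
of a conic can be $1$, and that of a plane can be $0$ (\cite[\S9]{AH}). For a real variety
and a positive definite metric one may ask for a general lower bound, and for the varieties
attaining it. The dependence on the metric was studied in \cite{KMQS} for Segre--Veronese
varieties. Here both the metric and the variety are arbitrary.

Throughout, $V$ is a real vector space of dimension $n$ with a positive definite form $Q$,
and $X\subsetneq V_\C$ is an irreducible cone, defined over $\R$ and spanning $V_\C$. We
assume:
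\begin{equation}\tag{$*$}\label{star}
\text{$X$ has nonzero real points, and they are all nonsingular.}
\end{equation}
Non-real singularities are allowed. We write $S_kX$ for the closure of the set of sums of
$k$ points of $X$, and $X^\vee$ for the dual cone. The {\em generic rank\/} is the least $k$
with $S_kX=V_\C$.

\begin{theorem*}
Let $e=\Edd(X)$.
\begin{enumerate}
\item Every vector in $V$ is a sum of at most $e$ real points of $X$. In particular, $e$ is
at least the generic rank.
\item If $e$ equals the generic rank, then the critical points of a general real data point
are all real, and their sum is an invertible linear function of the data point.
\item We have $\dim S_{e-1}X\ge\dim X^\vee$. Equality holds if and only if $X$ is in the
list below, after replacing $Q$ by a positive definite form with the same restriction to
$X$. Equality always holds for $e=2$.
\end{enumerate}
\end{theorem*}

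For $e=2$ the list consists of
\begin{itemize}
\item[(i)] the quadrics $x_1^2+\dots+x_k^2=x_{k+1}^2+\dots+x_n^2$, with $0<k<n$ and $n\ge3$;
\item[(ii)] the cones over the focal submanifolds of isoparametric hypersurfaces of the unit
sphere with four distinct principal curvatures.
\end{itemize}
For $e\ge3$ it consists of
\begin{itemize}
\item[(iii)] the matrices of rank one among the $e\times k$ matrices ($k\ge e$) or the
Hermitian $e\times e$ matrices over $\R$, $\C$ or $\Hbb$, or among the complex symmetric or
the quaternionic skew-Hermitian $e\times e$ matrices;
\item[(iv)] the matrices of rank two among the real or the complex skew-symmetric matrices
of size $2e$ or $2e+1$;
\item[(v)] for $e=3$, the matrices of rank one among the Hermitian $3\times3$ matrices over
the octonions, the split octonions, or the complex octonions.
\end{itemize}
The matrix spaces are viewed as real vector spaces with the Frobenius norm, and $X$ is the
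Zariski closure of the indicated real cone.

Thus the varieties of ED degree two satisfying \eqref{star} are exactly (i) and (ii), up to
the stated change of $Q$. The hypersurfaces in (ii) are classified by the work of Cecil, Chi
and Jensen \cite{CCJ,Chi}. They include infinitely many inhomogeneous families, built from
Clifford modules \cite{FKM}. If $X^\vee$ is a hypersurface, part (3) also determines when the
ED degree equals the generic rank: $X$ is then a quadric or a Scorza variety
(Corollary~\ref{cor:scorza}). We do not obtain a full list for this weaker equality when
$e\ge3$ and $X$ is dual defective. An additional example is given in \S\ref{ss:proj}.

The closest precedent is Zak's lower bound for the degree of the dual variety by the generic
rank, where Scorza varieties are also extremal (\cite{Zak}; see \cite[\S3.1]{Abuaf}). The ED
degrees of invariant matrix varieties can be computed by the methods of \cite{DLOT,BD}. In
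part (3) the symmetry is a conclusion, and it may fail for $e=2$. Unlike Zak's, our bound is
false over $\C$, and its proof is by real Morse theory.

The main idea behind (2) is the following. If $S_{e-1}X\ne V_\C$, some hyperplane is tangent
to $X$ at all critical points but one. Moving the data in this direction freezes $e-1$
critical points, and forces the remaining one to become the nearest point. This turns out to
be incompatible with two critical points merging and leaving the real locus. A second
difficulty is that complex critical points could escape to infinity, since $X$ need not be
transversal to the isotropic quadric. We rule this out by studying the real points of the
hypersurface along which they would escape.

Notation is fixed in \S\ref{s:pre}. Part (1) is proved in \S\ref{s:rank}, part (2) in
\S\S\ref{s:real}--\ref{s:hyp}, and part (3) in \S\S\ref{s:dual}--\ref{s:iso}. Examples are
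collected in \S\ref{s:ex}.

\section{Preliminaries on critical points}\label{s:pre}

Let $M_\C$ be the set of nonsingular points $u\in X$ with $Q(u)=1$, and let $M$ be its real
locus. By \eqref{star}, $M$ is a compact real algebraic manifold. It spans $V$, and $M=-M$.
The nonsingular variety $M_\C$ is irreducible or has two components exchanged by $-1$, and
$M$ is Zariski dense in it.

We view a data point as a linear function $\xi\in V_\C^*$, by means of $Q$. A nonsingular
point $x\in X$ is critical for the distance from $\xi$ when
\begin{equation}\label{eq:crit}
\xi(v)=Q(x,v)\qquad\text{for all $v\in T_xX$.}
\end{equation}
For general $\xi$ no such $x$ is isotropic, because the ED correspondence is irreducible of
dimension $n$ (\cite[Theorem~4.1]{DHOST}). Writing $x=\sigma u$ with $u\in M_\C$, condition
\eqref{eq:crit} says that $u$ is a critical point of $\xi|_{M_\C}$ with value $\sigma$. From
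now on, `critical point of $\xi$' refers to $M_\C$. Consider the vector bundle
\[
\cN=\{(u,\xi)\in M_\C\times V_\C^*\,|\,\xi(T_uM_\C)=0\}
\]
and the projection $\pi:\cN\to V_\C^*$. Then $\dim\cN=n$ and $\deg\pi=2e$. In particular $e$
depends only on $Q|_X$.

The Hessian $\Hess(u,\xi)$ of $\xi|_{M_\C}$ at $u$ is linear in $\xi$, and $\pi$ is ramified
exactly where it is degenerate. With $u^\flat=Q(u,-)$ we have $(u,u^\flat)\in\cN$ and
\begin{equation}\label{eq:ray}
\Hess(u,\xi+su^\flat)=\Hess(u,\xi)-sQ|_{T_uM_\C}.
\end{equation}
Taking $u$ real, we see that every component of $\cN$ dominates $V_\C^*$. Comparison with
nearby general fibers gives the following.

\begin{lemma}\label{lem:count}
The isolated critical points of any $\xi$ have total multiplicity at most $2e$. If the total
is $2e$, there are no other critical points.
\end{lemma}

Let $U\subseteq V_\C^*$ be the Zariski open set of those $\xi$ having $2e$ nondegenerate
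critical points $\pm u_1,\dots,\pm u_e$. Put $\sigma_a=\xi(u_a)$ and $x_a=\sigma_au_a$.
Locally on $U$,
\begin{equation}\label{eq:grad}
d\sigma_a=u_a.
\end{equation}
Hence the $2e$ values $\pm\sigma_a$ are distinct for general $\xi$. We call a real $\xi\in U$
{\em split\/} if all the $u_a$ are real. This condition is open and closed in $U(\R)$.

\section{Euclidean distance degree and real rank}\label{s:rank}

\begin{theorem}\label{thm:rank}
Every boundary point of $\conv M$ is a convex combination of at most $e$ points of $M$.
Moreover, if $S_{e-1}X\ne V_\C$, then split points exist.
\end{theorem}

Since $\conv M$ is a neighborhood of $0$, this gives part (1) of the main theorem. It also
shows that the decomposition in (1) can be chosen to realize the nuclear norm. The proof
descends a chain of faces, as in \cite{IL}, and finds one critical point for each step. We
need a form of Kuiper's lemma on top-sets \cite{Kuiper}.

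\begin{lemma}\label{lem:top}
Let $G_0\supseteq\dots\supseteq G_k$ be compact subsets of $V$, where $G_j$ is the set of
maximum points on $G_{j-1}$ of a linear function $\xi_j$. Let $O_j$ be a neighborhood of
$G_j$ in $G_0$. Then there are a linear function $\xi$ and numbers $c_1<\dots<c_k$ such that
\[
G_j\subseteq\{\xi>c_j\},\qquad G_0\cap\{\xi\ge c_j\}\subseteq O_j .
\]
If $\mu=\max_{G_0}\xi_1$ is positive, we may take $c_1>0$.
\end{lemma}

\begin{proof}
By induction, choose $\eta$ and $c_2'<\dots<c_k'$ for the chain starting at $G_1$. Choose
$c_1'$ smaller than these numbers and than $\min_{G_1}\eta$. Put $\xi=\eta+t\xi_1$ and
$c_j=c_j'+t\mu$. As $t\to+\infty$, the compact sets $G_0\cap\{\xi\ge c_j\}$ decrease to
$G_1\cap\{\eta\ge c_j'\}$. So any large $t$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $p_1$ be a boundary point, and let $F_1$ be the intersection of $M$ with a supporting
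hyperplane at $p_1$. Suppose that $p_i\in\conv F_i$, where $F_i$ is a compact real algebraic
set. Choose a point $v_i\in F_i$ at which $F_i$ is nonsingular of dimension $d_i=\dim F_i$. If
$p_i=v_i$, stop. Otherwise let $p_{i+1}$ be the last point of $\conv F_i$ on the ray from
$v_i$ through $p_i$. Cut $F_i$ repeatedly with supporting hyperplanes at $p_{i+1}$, until
$p_{i+1}$ is in the relative interior of the convex hull, and call the result $F_{i+1}$. Then
$v_i\notin F_{i+1}$, since the ray cannot be prolonged. The process stops after some number
$s$ of steps, and $p_1\in\conv\{v_1,\dots,v_s\}$.

Choose open neighborhoods $O_i$ of $F_i$ in $M$ with retractions $r_i:O_i\to F_i$, such that
$O_{i+1}\subseteq O_i\smallsetminus r_i^{-1}(v_i)$. By Lemma~\ref{lem:top} there are $\xi$ and
$0<c_1<\dots<c_s$ with
\[
F_i\subseteq A_i:=M\cap\{\xi\ge c_i\}\subseteq O_i .
\]
The conditions in the lemma are open, so we may assume that $\xi\in U$ and that the $c_i$ are
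regular values.

A compact real algebraic set has a fundamental class mod $2$ (\cite[Chapter~11]{BCR}). The map
\[
H_{d_i}(A_i;\mathbb Z/2)\longrightarrow H_{d_i}(F_i,F_i\smallsetminus\{v_i\};\mathbb Z/2)
\]
induced by $r_i$ is nonzero on $[F_i]$, and is zero on classes coming from $A_{i+1}$. So
$A_{i+1}\subseteq A_i$ is not a homotopy equivalence, and $\xi|_M$ has a critical value in
$(c_i,c_{i+1})$. Counting the maximum, we find $s$ real critical points with positive values.
Thus $s\le e$. If $S_{e-1}X\ne V_\C$, take $p_1\notin S_{e-1}X$. Then $s=e$ and $\xi$ is split.
\end{proof}

\section{Euclidean distance degree and real critical points}\label{s:real}

By Theorem~\ref{thm:rank} we have $e\ge2$, and $e$ is the generic rank exactly when
$S_{e-1}X\ne V_\C$. {\em We assume that $S_{e-1}X\ne V_\C$ in
\S\S\ref{s:real}--\ref{s:dual}.}

\begin{theorem}\label{thm:real}
Every real point of $U$ is split.
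\end{theorem}

Let $\cF$ be the union of those components of the ramification divisor of $\pi$ whose image
has dimension $n-1$. Choose a dense open subset $\cF^\circ\subseteq\cF$ along which the
ramification locus is nonsingular and is immersed by $\pi$, and which meets only finite fibers
of $\pi$. The rest of the ramification locus has image of dimension at most $n-2$.

\begin{lemma}\label{lem:fold}
Every real point of $\cF$ is a limit of real points of $\cF^\circ$. If $(u,\xi)\in\cF^\circ$ is
real, then $u$ is a critical point of multiplicity $2$. In particular, it is not a local
maximum of $\xi|_M$.
\end{lemma}

\begin{proof}
For real $(u',\xi')\in\cN$ near a real point of $\cF$, the complex line
$(u',\xi'+su'^\flat)$ meets $\cF$ at a small value of $s$. By \eqref{eq:ray}, $s$ is an
eigenvalue of a real symmetric form, so it is real. Hence $\cF(\R)$ has local dimension $n-1$
everywhere, which proves the first statement. At a real point of $\cF^\circ$ the Hessian has
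corank one, so by \eqref{eq:ray} its determinant vanishes to first order. Therefore $\pi$ is
locally of the form $(y,w)\mapsto(y,w^2)$, and the critical point is of type $A_2$.
\end{proof}

For split $\xi$, let $W_b\subseteq V^*$ be the annihilator of $\sum_{a\ne b}T_{u_a}X$. By
Terracini's lemma and semicontinuity,
\begin{equation}\label{eq:W}
\dim W_b\ge\codim S_{e-1}X>0 .
\end{equation}

\begin{lemma}\label{lem:move}
Let $\xi$ be split and $0\ne\nu\in W_b$. The points $\pm u_a$, $a\ne b$, are critical for every
$\xi+t\nu$, with constant values. For all but finitely many real $t$ the point $\xi+t\nu$ is
split. For $|t|$ large, its extrema on $M$ are attained at the remaining pair $\pm u_b(t)$.
\end{lemma}

\begin{proof}
The first statement is clear. If $\xi+t\nu\in U$, the remaining pair is stable under
conjugation. It is not purely imaginary, as $Q(u_b(t))=1$, so it is real. Finally
$\max_M(\xi+t\nu)\to\infty$, because $M=-M$ spans $V$.
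\end{proof}

\begin{lemma}\label{lem:miss}
Let $\xi$ be a general split point, $a\ne b$, and $\nu\in W_b$. Then the line
$\{(u_a,\xi+t\nu)\,|\,t\in\C\}$ does not meet $\cF$.
\end{lemma}

\begin{proof}
For a real linear function $\eta$ and an interval $I$ whose endpoints are regular values of
$\eta|_M$, let $H(\eta,I)$ be the relative homology of the two corresponding sublevel sets. It
is locally constant in $\eta$, and it vanishes if $I$ contains no critical value. If there is a
single, nondegenerate critical point over $I$, it has rank one and determines the index.

Assume first that the values $\sigma_c$ are positive and distinct, and that $\sigma_a$ is the
largest. Then $\Hess(u_a,\xi)$ is negative definite. So $\Hess(u_a,\xi+t\nu)$ degenerates only
at real values of $t$, and its index changes at each of them. Suppose that
$(u_a,\xi_0)\in\cF$, where $\xi_0=\xi+t_0\nu$; we may assume $t_0>0$. Let
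$\mu(t)=\max_M(\xi+t\nu)$, and let $I_c$ be a small interval around $\sigma_c$ whose endpoints
are regular for $\xi_0$.

If $\mu(t_0)>\sigma_a$, then for general $t$ near $t_0$ the moving pair has values $\pm\mu(t)$,
and $u_a$ is the only critical point over $I_a$. Its index is then the same on both sides of
$t_0$, a contradiction. So $\mu(t_0)=\sigma_a$.

For general $t$ slightly larger than $t_0$, the point $u_a$ is no longer a local maximum, so the
moving pair has values $\pm\mu(t)$, close to $\pm\sigma_a$. For $c\ne a,b$, the only critical
point over $I_c$ is then $u_c$. Hence $H(\xi',I_c)\ne0$ for all real $\xi'$ near $\xi_0$.
Choose a real point $(u',\xi')\in\cF^\circ$ near $(u_a,\xi_0)$. The critical points of $\xi'$
with positive values include the double point $u'$, a maximum point different from $u'$, and
one point over each of the $e-2$ intervals $I_c$. With their negatives they have total
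multiplicity at least $2e+2$. This contradicts Lemma~\ref{lem:count}.

To treat an arbitrary index $a$, consider the finite \'etale cover of $U$ parametrizing $\xi$
together with two distinct pairs $\pm u_a$, $\pm u_b$. The condition that
$\{u_a\}\times(\xi+W_b\otimes\C)$ be disjoint from $\cF$ is constructible on this cover. It holds
at the points just considered: an equation of $\cF$ in the fiber of $\cN$ over $u_a$ is constant
on every line $\xi+\C\nu$ with $\nu\in W_b$, hence on $\xi+W_b\otimes\C$. Those points form an
open subset of the real locus, so the condition holds generically on every component containing
one of them. By Lemma~\ref{lem:move}, applied to $W_a$, this includes every component containing
a point over a split $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
The split points form a nonempty open semialgebraic set, and it suffices to show that it is
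dense. If not, the boundary of its closure has dimension $n-1$. Choose $\xi_0$ on this boundary
such that all ramification points over $\xi_0$ lie in $\cF^\circ$. Take general split points
$\xi_i\to\xi_0$ with $u_a(\xi_i)\to v_a\in M$. The distinct points among the $\pm v_a$ are simple
or double critical points of $\xi_0$, of total multiplicity $2e$. Since $\xi_0$ is not split, one
of them is double. So we may assume $v_1=\pm v_2$.

Choose unit vectors $\nu_i\in W_1(\xi_i)$, converging to some $\nu\ne0$. Then $\nu$ annihilates
$T_{v_a}X$ for all $a\ge2$, and hence for $a=1$ as well. So each $v_a$ is critical for all
$\xi_0+t\nu$, with constant value. It is isolated for $t=0$, hence for all but finitely many $t$.
If $a\ge2$ and $v_a$ is double for $\xi_0$, then the line $(v_a,\xi_0+t\nu)$ meets $\cF$ and is a
limit of lines disjoint from $\cF$, by Lemma~\ref{lem:miss}. By Hurwitz's theorem it lies in
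$\cF$, so $v_a$ stays degenerate.

By Lemma~\ref{lem:count}, for general $t$ the $\pm v_a$ are all the critical points of
$\xi_0+t\nu$. Then $\max_M(\xi_0+t\nu)$ is bounded, which is absurd.
\end{proof}

\section{Euclidean distance degree and hyperbolic polynomials}\label{s:hyp}

Let
\[
P(\xi,z)=\prod_{a=1}^e\big(z^2-\sigma_a(\xi)^2\big).
\]
Its coefficients are homogeneous rational functions of $\xi$. Up to normalization and a change of
variable, this is the ED polynomial of Ottaviani and Sodomaco \cite{OS}.

\begin{theorem}\label{thm:hyp}
The coefficients of $P$ are polynomials.
\end{theorem}

In this section we identify $V^*$ with $V$ by means of $Q$, and $|\cdot|$ is the Hermitian norm on
$V_\C$. The first lemma is analogous to Ozawa's theorem on taut submanifolds \cite{Ozawa}.

\begin{lemma}\label{lem:MB}
For every real $\xi$, the function $\xi|_M$ is Morse--Bott.
\end{lemma}

\begin{proof}
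Let $u\in M$ be a critical point, and let $E$ be the kernel of the Hessian. Use orthogonal
projection to $T_uM$ as a chart, and consider the functions $\xi+y+su$, with $y\in E$. Eliminating
the nondegenerate variables leaves, up to a constant,
\[
G(w)+Q(y,w)-\tfrac s2Q(w)+O(|s||w|^3),\qquad w\in E .
\]
We must show that $G=0$. Otherwise let $G_k$ be its initial form, so $k\ge3$. Replace $(w,y,s)$ by
$(\epsilon w,\epsilon^{k-1}y,\epsilon^{k-2}s)$ and divide by $\epsilon^k$. As $\epsilon\to0$ we
obtain $G_k(w)+Q(y,w)-\frac s2Q(w)$.

Let $v$ maximize $|G_k|$ on the unit sphere, so that $\nabla G_k(v)=\lambda v$ with
$\lambda\ne0$. For $y=\lambda v$, the point $tv$ is critical when
$\lambda t^{k-1}-st+\lambda=0$. For small real $s\ne0$ this equation has a non-real root, at which
the Hessian $t^{k-2}D^2G_k(v)-s$ is nondegenerate. This critical point persists for small
$\epsilon$ and under perturbation of the data, contradicting Theorem~\ref{thm:real}.
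\end{proof}

Call a hypersurface of $V_\C$ {\em null\/} if its normal vector at each nonsingular point is
isotropic. The tangent cones of a null hypersurface are null, because their tangent hyperplanes
are limits of tangent hyperplanes of the hypersurface \cite{LT}.

\begin{lemma}\label{lem:null}
Let $Z$ be a null hypersurface.
\begin{enumerate}
\item Every $\zeta\in Z$ is within distance $3|\im\zeta|$ of a real point of $Z$.
\item If $Z$ is a cone with no nonzero real point, then $Q$ vanishes on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the restriction to $Z$ of a smooth real function $\Phi$ has a local extremum. Then
$\partial\Phi$ vanishes on the tangent cone of $Z$ at that point. If $\partial\Phi\ne0$, the tangent
cone is its kernel. In either case $\partial\Phi$ is isotropic.

For (1), minimize $\Phi(\eta)=|\im\eta|+\frac12(|\eta-\zeta|^2+|\im\zeta|^2)^{1/2}$ on $Z$; we may
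assume that $\zeta$ is not real. At a non-real $\eta$, the gradient $2\overline{\partial\Phi}$ has
real part of norm $<\frac12$ and imaginary part of norm $>\frac12$, so it is not isotropic. The
minimum point is therefore real, and $\Phi(\eta)\le\Phi(\zeta)$ gives the estimate.

For (2), suppose $Q|_Z\ne0$ and maximize $\Phi=\log|Q(\zeta)|-\log|\zeta|^2$. We have
$Q(\partial\Phi)=(|Q(\zeta)|^2|\zeta|^{-4}-1)/Q(\zeta)$. This vanishes only if $\zeta$ is a multiple
of a real vector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
We will use the following consequence of Puiseux expansion twice. If the gradient of an algebraic
function is unbounded near a general point of a hypersurface, then its direction tends to the
normal direction of that hypersurface.

Suppose that the polar hypersurface $Z$ of the coefficients of $P$ is nonempty. Some $\sigma_a$ is
unbounded along each component, and $Q(\nabla\sigma_a)=1$ by \eqref{eq:grad}. So $Z$ is a null cone.
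Let $B$ be a stratum of maximal dimension of $Z(\R)$, possibly $\{0\}$. Let $\xi_0$ be a general
point of $B$, and put $T=T_{\xi_0}B$ and $N=T^\perp$. Since $Z$ has constant multiplicity along $B$
near $\xi_0$, its tangent cone there is $T_\C\oplus C$, where $C$ is a null cone in $N_\C$. By
Lemma~\ref{lem:null}(1), the real vectors of the tangent cone are tangent to $Z(\R)$, so they lie in
$T$. By Lemma~\ref{lem:null}(2), $C$ is a union of components of the isotropic cone of $N_\C$. In
particular $\dim N\ge2$.

Let $\omega$ be a general point of a component of $C$. For every $\delta>0$ the open set
\[
\Omega=\{\xi_0+ty\,|\,0<t<\delta,\ |y-\omega|<\delta\}
\]
meets $Z$. We will show that all $\sigma_a$ are bounded on $\Omega\cap U$ for small $\delta$, which is
a contradiction.

By Sard's theorem, $T$ lies in the image of $d\pi$ at every real point over $\xi_0$. This image is
orthogonal to the kernel of the Hessian. By Lemma~\ref{lem:MB}, each connected critical manifold of
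$\xi_0|_M$ therefore lies in a translate of $N$. Its complex Zariski closure $Y$ satisfies
\[
Y\subseteq\{c+v\,|\,v\in N_\C,\ Q(v)=\rho^2\},\qquad c\in T,\quad\rho^2=1-Q(c),
\]
and $\rho>0$ unless $Y$ is a point. Let $d_Y$ be the number of critical points of a general linear
function on the nonsingular part of $Y$. For general real $y$ and small $t$, the $2e$ real critical
points of $\xi_0+ty$ correspond to those of $y$ on the critical manifolds. Hence
$\sum_Yd_Y\ge2e$.

It now suffices to find, for each $Y$, a set of $d_Y$ branches of critical points over $\Omega$ with
bounded values, which for general $y$ tend to the critical points of $y|_Y$ as $t\to0$. If $Y$ is a
point, it is nondegenerate and this is clear. There are two other cases.

{\em Case $0<\dim Y<\dim N-1$.} Let $\cC$ be the closure of the set of $(u,y)\in Y\times N_\C$ with $u$
nonsingular on $Y$ and $y\perp T_uY$. It is irreducible of dimension $\dim N$, and has degree $d_Y$
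over $N_\C$. It is proper over a neighborhood of $\omega$. Indeed, $u-c$ is the gradient of the critical
value. If it were unbounded, its direction would tend to the normal of $C$, which is $\omega$ itself. The
general $\omega$ would then be a point at infinity of $Y$, forcing $\dim Y\ge\dim N-1$. The fiber over
$\omega$ is finite, for dimension reasons.

Let $Y^\circ$ be the dense open subset of $Y\cap M_\C$ along which $\xi_0$ is Morse--Bott. The part of
$\cC$ over $Y\smallsetminus Y^\circ$ has dimension less than $\dim N$, and its components are invariant
under $(u,y)\mapsto(u,y+s(u-c))$. None of them maps into the isotropic cone, since $Q(u-c)=\rho^2\ne0$. So
none has an image containing $\omega$, and the fiber over $\omega$ lies over $Y^\circ$. Near a point of
$Y^\circ$, eliminating the transverse variables identifies the critical points of $\xi_0+ty$ with those of a
function $y|_Y+O(t)$. Thus the $d_Y$ points of this fiber, counted with multiplicity, persist over $\Omega$.

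{\em Case $\dim Y=\dim N-1$.} Now $Y$ is the whole sphere. As $\xi_0$ is general, every nearby $\xi\in B$ has
such a critical sphere, parallel to the normal space of $B$ at $\xi$. Its critical value $\tau(\xi)$ is
analytic, and its center is $\nabla_B\tau(\xi)$, of norm less than $1$. So the form $Q(\xi)-z^2$ is positive
definite on the tangent spaces of the graph $\Gamma$ of $\tau$. Complexifying, every point $(\eta,z)$ near
$(\xi_0,\tau(\xi_0))$ can be written uniquely as $(\xi,\tau(\xi))+(v,s)$, with $(v,s)$ small and normal to
$\Gamma$ for this form. The holomorphic function $D=Q(v)-s^2$ vanishes to order exactly two on the line
$\eta=\xi_0$. By Weierstrass preparation it has two bounded roots $z(\eta)$. For general $\eta$ they have
$s\ne0$. Then $u=v/s$ lies on the complex critical sphere of $\xi$, so it is a critical point of
$\eta=\xi+su$, with value $z$. These are the required $d_Y=2$ branches.
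\end{proof}

By continuity, $P(\xi,-)$ has only real roots for every real $\xi$; that is, $P$ is {\em hyperbolic.\/} Also,
every critical value of every $\xi$ is a root. So $q=\sum_a\sigma_a^2$ is a positive definite quadratic form on
$V^*$. By \eqref{eq:grad},
\begin{equation}\label{eq:dq}
\tfrac12\,dq=x_1+\dots+x_e .
\end{equation}
Together with Theorem~\ref{thm:real}, this proves part (2) of the main theorem.

\section{Euclidean distance degree and dual varieties}\label{s:dual}

From now on we identify $V^*$ with $V$ by means of $q$ rather than $Q$. We write $(-,-)$ and $|\cdot|$ for the
resulting inner product and norm on $V$, and $p$ for a data point. For real $p\in U$, equations \eqref{eq:dq} and
\eqref{eq:crit} become
\begin{equation}\label{eq:sum}
p=x_1+\dots+x_e,\qquad (p,v)=Q(x_a,v)\quad\text{for $v\in T_{u_a}X$.}
\end{equation}
Adding $w\in W_b$ to $p$ does not change $x_a$ for $a\ne b$. Therefore, for general $w\in W_b$,
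\begin{equation}\label{eq:shift}
x_b(p+w)=x_b(p)+w .
\end{equation}

\begin{theorem}\label{thm:dual}
We have $\dim S_{e-1}X\ge\dim X^\vee$. If equality holds, or if $e=2$, then $Q(x)=(x,x)$ for all $x\in X$.
\end{theorem}

\begin{proof}
Let $(u,p_0)$ be a general real pair with $u\in M$ and $p_0\perp T_uX$. By biduality, the nonsingular points
$x\in X$ with $p_0\perp T_xX$ span a linear space $\Lambda$ of dimension $\codim X^\vee$, and $u\in\Lambda$.

Since $P(p_0,0)=0$, there are split points $p_i\to p_0$ with $x_e(p_i)\to0$. We may assume that the spaces
$W_e(p_i)$ converge to a space $W$. Passing to the limit in \eqref{eq:sum} and \eqref{eq:shift}, and using
\eqref{star}, we find that every nonzero $w\in W$ lies in $X$ and satisfies
\[
(p_0+w,v)=Q(w,v)\qquad\text{for $v\in T_wX$.}
\]
Rescaling $w$ gives $p_0\perp T_wX$ and $(w,w)=Q(w)$. Thus $W\subseteq\Lambda$, and the inequality follows from
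\eqref{eq:W}. In case of equality $W=\Lambda\cap V$ contains $u$, so $(u,u)=Q(u)$. As $u$ is general, the two
forms agree on $X$.

Now let $e=2$. Write $Q(x,y)=(x,y)+(Rx,y)$, where $R$ is symmetric with eigenvalues $\lambda>-1$. Denote by
$V_\lambda$ the eigenspaces, and by $v_{[\lambda]}$ the component of $v$ in $V_\lambda$. By \eqref{eq:sum},
\begin{equation}\label{eq:R}
(Rx_1,x_1)=(x_1,x_2)=(Rx_2,x_2).
\end{equation}
Put $g=x_1-x_2$, the gradient of $f=\frac12(\sigma_1^2-\sigma_2^2)$. Then \eqref{eq:R} gives
\[
(g,Rp)=0,\qquad |g|^2+(Rg,g)=|p|^2-(Rp,p).
\]
By the first identity, $f$ is invariant under the local flow $\exp(tR)$. So $g(\exp(tR)p)=\exp(-tR)g(p)$, and the
second identity yields
\[
\sum_\lambda(1+\lambda)\exp(-2\lambda t)\,|g_{[\lambda]}|^2
=\sum_\lambda(1-\lambda)\exp(2\lambda t)\,|p_{[\lambda]}|^2 .
\]
Comparing coefficients, $|g_{[\lambda]}|=|p_{[-\lambda]}|$ for every real $\lambda\ne-1$. Since $V_{-1}=0$, we get
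$g_{[1]}=0$ and $|g|^2=|p|^2-|p_{[1]}|^2$.

Hence $f$ and $g$ are invariant under translation by $V_1$. Since $x_1=(p+g)/2$ is a general point of $X$, we
have $X+V_1=X$. The vertex of a nonlinear cone consists of singular points, so $V_1=0$ by \eqref{star}. Then
$4(x_1,x_2)=|p|^2-|g|^2=0$, and $(Rx_1,x_1)=0$ by \eqref{eq:R}.
\end{proof}

\section{Euclidean distance degree and isoparametric submanifolds}\label{s:iso}

The inequality in part (3) is trivial, and strict, if $S_{e-1}X=V_\C$. If $e=2$, then $S_{e-1}X=X\ne V_\C$. So
Theorem~\ref{thm:dual} and the following statement complete the proof of the main theorem.

\begin{theorem}\label{thm:iso}
Suppose that $S_{e-1}X\ne V_\C$ and that $Q(x)=(x,x)$ on $X$. Then $X$, with the inner product $(-,-)$, is one of
{\rm(i)--(v)}. Conversely, each of {\rm(i)--(v)} satisfies \eqref{star}, has ED degree $e$, and has
$S_{e-1}X=X^\vee$.
\end{theorem}

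A compact connected submanifold $K$ of a Euclidean space is {\em isoparametric\/} if its normal bundle is flat and
its principal curvatures along parallel normal fields are constant. We use the following facts from
\cite{Terng,PT}. The reflections in the focal hyperplanes of a normal space generate a finite Coxeter group. The
parallel and focal submanifolds of $K$ partition the ambient space, and meet each normal space orthogonally, in the
orbits of this group. The directions fixed by the group give constant normal fields, and a product decomposition of
the group splits the whole family as a product. Invariant polynomials on a normal space extend to polynomials that
are constant on the members of the family.

We also use two classification results. A full, irreducible $K$ of codimension at least three is a principal orbit
of the isotropy representation of a symmetric space (Thorbergsson \cite{Thor}). An isoparametric hypersurface of a
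sphere with three principal curvatures is a principal orbit in the traceless Hermitian $3\times3$ matrices over
$\R$, $\C$, $\Hbb$ or the octonions (Cartan \cite{Cartan}).

\begin{lemma}\label{lem:orth}
Under the hypotheses of Theorem~\ref{thm:iso}, for general real $p$ and $a\ne b$ we have $u_b\perp T_{u_a}X$.
\end{lemma}

\begin{proof}
Choose signs so that all $\sigma_a>0$. The function $\ell=\sum_a\sigma_a$ is the sum of the $e$ largest roots of a
hyperbolic polynomial, so it is sublinear on $V$ (\cite[Corollary~3.3]{BGLS}). A data point $u\in M$ has the critical
value $1$, and $\sum_a\sigma_a(u)^2=|u|^2=1$. Hence $\ell=1$ on $M$.

The gradient $\eta=\sum_au_a$ of $\ell$ at $p$ satisfies $(\eta,-)\le\ell$, with equality at $p$. Thus
$(\eta,u)\le1$ on $M$ and $\sum_a\sigma_a(\eta,u_a)=\sum_a\sigma_a$. So each $u_a$ maximizes $\eta$ on $M$, with value
$1$. It follows that $\sum_{c\ne a}u_c\perp T_{u_a}X$.

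Apply this to $p+tw$, where $0\ne w\in W_b$. By \eqref{eq:shift}, the projection of $(x_b+tw)/|x_b+tw|$ to
$T_{u_a}X$ is independent of $t$. Since $w\perp T_{u_a}X$ and the denominator is not constant, the projection of
$x_b$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
On the open set where $\sigma_1>\dots>\sigma_e>0$, the roots $\sigma_a$ are analytic. By Lemma~\ref{lem:orth} and
continuity, their gradients $u_a\in M$ are orthonormal, and each of them is critical for every point of their span
$L_p$. Therefore
\begin{equation}\label{eq:section}
P\Big(\sum_at_au_a,\,z\Big)=\prod_a(z^2-t_a^2).
\end{equation}
Off the hyperplanes $t_a=0$ and $t_a=\pm t_b$, the root $|t_a|$ has a unit gradient, and derivative $\pm1$ along
$u_a$. Its gradient is thus $\pm u_a$. So the frame is constant along $L_p$, up to order and signs.

Let $K$ be a connected component of a level set of $(\sigma_1,\dots,\sigma_e)$ in this open set. It is a compact
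submanifold with normal frame $u_1,\dots,u_e$. The frame is parallel: by symmetry of the Hessian of $\sigma_a$,
\[
(D_vu_a,u_b)=(D_{u_b}u_a,v)=0 .
\]
The shape operators therefore commute, and the focal set in $L_p$ is a union of affine hyperplanes, which determine
the principal curvatures. If $t$ is off the hyperplanes listed above, the map $p\mapsto\sum_at_au_a(p)$ on $K$ has a
left inverse of the same form, so it is an immersion. Hence every focal hyperplane is among the finitely many listed.
By continuity the principal curvatures are constant. So $K$ is isoparametric, and its Coxeter group consists of signed
permutations.

Every point of $V$ lies in $L_p$ for some $p\in K$. By \eqref{eq:section}, $M$ is the union of the focal submanifolds
$\pm u_a(K)$. Join $a$ and $b$ by an edge if one of $t_a=\pm t_b$ is focal. If this graph were disconnected, the
product decomposition would place $M$ in a union of two proper subspaces. This is impossible, as $X$ is irreducible
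and spans $V_\C$. After changing signs, the group thus contains all permutations. It is the standard group of type
$A_{e-1}$, $D_e$ or $B_e$, and $M=\pm u_1(K)$.

Let $e=2$. For types $A_1$ and $D_2$, the manifold $K$ is a round sphere in a hyperplane or a product of two round
spheres, and we obtain (i). For type $B_2$ it is an isoparametric hypersurface of a sphere with four principal
curvatures, and we obtain (ii).

Let $e\ge3$. For type $A_{e-1}$, first split off the constant direction $\sum_au_a$. The theorems of Cartan and
Thorbergsson then show that $u_1(K)$ is the orbit of the first coordinate vector in an isotropy representation with
the given Weyl group. These representations are read from \cite[Chapter~X, Table~VI]{Helgason}.
\begin{itemize}
\item Type $A_{e-1}$ gives the Hermitian matrices over $\R$, $\C$, $\Hbb$ and, for $e=3$, over the octonions.
\item Type $D_e$ gives the real $e\times e$ matrices and the real skew-symmetric matrices of size $2e$. For $D_3=A_3$
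there is also $SU(8)/Sp(4)$, which gives the split octonion case. For $D_4$, the three choices of coordinates are
permuted by triality.
\item Type $B_e$, which comes from the root systems $B_e$, $C_e$ and $BC_e$, gives the remaining cases of
(iii)--(v).
\end{itemize}

Conversely, each cone in the list arises in this way from an isoparametric family. It is irreducible, since $u_1(K)$
is connected. Every $p\in V$ has the form $\sum_at_au_a$, with $u_a\in M$ and $u_b\perp T_{u_a}X$ for $b\ne a$, and
$\prod_a(z^2-t_a^2)$ is a polynomial in $(p,z)$. The quartic $\sum_{a<b}t_a^2t_b^2$ has the cone over $M$ as its real
zero set. At $u+v$, with $u\in M$ and $v\perp T_uX$, it equals $|v|^2+O(|v|^4)$. So its partial derivatives cut out
$X$ nonsingularly at $u$, which proves \eqref{star}.

The polynomial $\prod_a(z^2-t_a^2)$ vanishes at $z=(p,u)$ on a Zariski dense subset of $\cN$, hence on all of $\cN$.
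As the critical values of a general point are distinct, the ED degree is $e$. Finally, a real $p$ is orthogonal to
$T_uX$ for some $u\in M$ exactly when some $t_a$ vanishes. These points are precisely the sums of $e-1$ real points of
$X$: this is clear for $e=2$, and is the subadditivity of rank in the matrix cases. Thus $X^\vee=S_{e-1}X$.
\end{proof}

\begin{corol}\label{cor:scorza}
Suppose that $X^\vee$ is a hypersurface. Then $\Edd(X)$ equals the generic rank if and only if $(X,Q|_X)$ is one of the
cases of type $A_{e-1}$ or $D_e$ above. As a complex projective variety, $X$ is then a nonsingular quadric, the Veronese
variety $v_2(\Pbb^{e-1})$, the Segre variety $\Pbb^{e-1}\times\Pbb^{e-1}$, the Grassmannian $G(2,2e)$, or the Cayley
plane.
\end{corol}

\begin{proof}
If $X^\vee$ is a hypersurface, then $S_{e-1}X\ne V_\C$ is equivalent to equality in part (3). Among (i)--(v), the locus
where some $t_a$ vanishes has codimension one exactly when the hyperplanes $t_a=0$ are not focal.
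\end{proof}

For $e=3$ these are the four Severi varieties.

\section{Examples}\label{s:ex}

\subsection{Euler characteristics}
Let $\overline X\subseteq\Pbb^{n-1}$ be a nonsingular, nondegenerate real variety with a real point, and let $H$ be a
general hyperplane. By \cite{AH}, part (1) says that the number
\[
(-1)^{\dim\overline X}\chi\big(\overline X\smallsetminus(\{Q=0\}\cup H)\big)
\]
bounds the real rank of every point, for every positive definite $Q$.

The bound can be attained outside our list. The rational normal curve of degree $d$ has ED degree $d$ for the invariant
metric (\cite[\S9.4]{AH}), and the binary form $s^{d-1}t$ has rank $d$. Reality is essential: the conic
$x^2+2y^2+2iyz=0$ of \cite[\S9.4]{AH} has ED degree $1$ and generic rank $2$.

\subsection{Clifford systems}
Let $P_0,\dots,P_m$ be anticommuting symmetric involutions of $\R^{2l}$, with $1\le m\le l-2$. By \cite{FKM}, the real
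equations $(P_0x,x)=\dots=(P_mx,x)=0$ define a cone of type (ii). Here
\[
P(p,z)=z^4-|p|^2z^2+\tfrac14\sum_{i=0}^m(P_ip,p)^2 .
\]
So the nearest point on this intersection of $m+1$ quadrics is found by solving one quadratic equation. By
\cite{CCJ,Chi}, every isoparametric family with four principal curvatures comes from a Clifford system, except for two
homogeneous ones, in the real and the complex skew-symmetric $5\times5$ matrices. Each family has two focal
submanifolds. This makes the list of varieties of ED degree two explicit.

\subsection{Projections}\label{ss:proj}
For a real $3\times4$ matrix $A$, let $m(A)$ be the sum of the three principal $2\times2$ minors of its left $3\times3$
block. Write this block as $\lambda I+A'+A''$, with $A'$ symmetric and traceless and $A''$ skew-symmetric, and let $v$ be
the last column. Then
\[
|A|^2-m(A)=\tfrac32|A'|^2+\tfrac12|A''|^2+|v|^2 .
\]
This form agrees with the Frobenius form on matrices of rank one. It descends to a positive definite form on the quotient
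of $\R^{12}$ by the line through $(I\,|\,0)$. The Segre variety $\Pbb^2\times\Pbb^3$ projects isomorphically to this
quotient, and its image $X$ still has ED degree $3$, by the formula of \cite{AH}. We have $\dim S_2X=10<11$, so the ED
degree equals the generic rank and part (2) applies. However, $\dim X^\vee=9$, so $X$ is not in the list.

We expect that every variety satisfying \eqref{star} whose ED degree equals its generic rank is a linear projection of one
of (i)--(v). The main theorem proves this when $e=2$ or when $X^\vee$ is a hypersurface.

\end{document}
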